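\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\Mred}{M_{\mathrm{red}}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\title{Recovering the transverse $\mathfrak{sl}_N$-invariants after $2N-3$ stabilisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu's invariant $\psi_N$ of a transverse link is a class in rational $\mathfrak{sl}_N$-homology, and one stabilisation makes it vanish. We prove that it can nevertheless be recovered after $2N-3$ stabilisations: two transverse links which become isotopic after that many stabilisations have the same $\psi_N$. In particular, $\psi_3$ cannot separate links with a common threefold stabilisation, and any given pair is separated by at most finitely many of the $\psi_N$. The proof uses an action of the elementary symmetric functions on the Hochschild cohomology of Soergel bimodules, which is compatible with all Markov moves.
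\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background material and motivations}
We work with transverse links in the standard contact $\mathbb{R}^3$, presented as closed braids. Recall that the \emph{Markov moves} are the relations of the braid group, conjugation, and the positive and negative stabilisations $B\mapsto B\sigma_{n-1}^{\pm1}$ of a braid on $n-1$ strands, together with their inverses.

\begin{theorem}[Bennequin \cite{Ben}, Orevkov and Shevchishin \cite{OS}, Wrinkle \cite{Wri}]
Taking closures gives a bijection between transverse isotopy classes of links and classes of braids modulo all Markov moves other than negative stabilisation and destabilisation.
\end{theorem}

A braid with $n$ strands and writhe $w$ has self-linking number $sl=w-n$. A \emph{stabilisation} of a transverse link is a negative stabilisation of a braid representing it; this lowers $sl$ by $2$. The link type and $sl$ are the \emph{classical invariants}, and an invariant is \emph{effective} if it is not determined by them.

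Plamenevskaya \cite{Pla} found a transverse invariant $\psi$ in Khovanov homology. Wu \cite{Wu} extended it to classes
\[\psi_N(B)\in H_N(\overline B),\qquad N\geq 2,\]
in the rational $\mathfrak{sl}_N$-homology \cite{KR} of the mirror braid. They are invariant up to a non-zero scalar, and $\psi_2=\psi$. Wu conjectured that the sequence $(\psi_N)_N$ is effective. Collari \cite{Col} extended $\psi_3$ to the deformations of $\mathfrak{sl}_3$-homology, and asked whether the resulting $\beta_3$-invariants, or the vanishing of their homology classes, are effective.

The closest earlier result is due to Lipshitz, Ng and Sarkar \cite{LNS}, and concerns $N=2$. They proved that $\psi$ is unchanged by negative flypes and that, once $2$ is inverted, it agrees on transverse knots which become isotopic after one stabilisation. There are pairs which need arbitrarily many stabilisations \cite{ELT}, and one might expect the invariants of higher rank to see more than $\psi$ does. We show that, measured by the number of stabilisations, the range in which $\psi_N$ sees nothing grows at least linearly with $N$.

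\subsection*{Outline and statement of results}
Let $B$ and $B'$ be braids with the same classical invariants. We say that a sequence of Markov moves from $B$ to $B'$ has \emph{depth at most $m$} if every braid in it has self-linking number at least $sl(B)-2m$. The least possible depth is the \emph{distance} between $B$ and $B'$. It is finite, and it depends only on the two transverse links. If these become transversely isotopic after $m$ stabilisations of each, on any components, then the distance is at most $m$.

\begin{theorem}\label{thm:main}
Let $N\geq2$, and let $B$ and $B'$ be braids with the same self-linking number, related by a sequence of Markov moves of depth at most $2N-3$. Then the isomorphism $H_N(\overline{B'})\to H_N(\overline B)$ associated with the sequence sends $\psi_N(B')$ to $\lambda\psi_N(B)$ for some $\lambda\in\Q^\times$. In particular, $\psi_N(B)=0$ if and only if $\psi_N(B')=0$.
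\end{theorem}

The isomorphism is the one given by the usual proof of Markov invariance with Soergel bimodules; it is specified in Section~\ref{sec:markov}. There is no hypothesis on the link type, on the number of strands or on the form of the moves. For $N=2$ we recover the bound of \cite{LNS} over $\Q$. A negative flype has depth at most one \cite[Section 2]{LNS}, so no $\psi_N$ separates the links of Birman and Menasco \cite{BM}, or any other links related by flypes.

The vanishing of the whole sequence is recorded by one number. Put
\[\nu(B)=\sup\big(\{1\}\cup\{N\geq 2: \psi_N(B)\neq0\}\big).\]
We shall see that $\psi_N(B)\ne0$ exactly when $N\leq\nu(B)$.

\begin{corollary}\label{cor:nu}
Let $B$ and $B'$ have the same classical invariants, and let $m$ be their distance. Then $\psi_N$ can separate them only if $N\leq m/2+1$. If $\nu(B)>\nu(B')$, then $\nu(B)$ is finite and $m\geq2\nu(B)-2$.
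\end{corollary}

The theorem also strengthens the obstruction to destabilisation given by $\psi_N$.

\begin{corollary}\label{cor:destab}
If $\psi_N(T)\neq0$ and $0\leq m\leq 2N-3$, then no $m$-fold stabilisation of $T$ is an $(m+1)$-fold stabilisation of another transverse link.
\end{corollary}

For the $\beta_3$-invariants we obtain the following, in the notation of \cite{Col}.

\begin{corollary}\label{cor:beta}
Let $\mathbb F$ be a field of characteristic zero, and let $B$, $B'$ be at distance at most $3$.
\begin{enumerate}[(1)]
\item If $x_1$ is a triple root of $\omega\in\mathbb F[x]$, then $[\beta_{\omega,x_1}(\overline B)]$ vanishes if and only if $[\beta_{\omega,x_1}(\overline{B'})]$ does.
\item If $\omega=\prod_{i=1}^3(x-Ux_i)$ with the $x_i\in\mathbb F$ distinct, then $c_{\omega,Ux_i}(B;U)$ vanishes if and only if $c_{\omega,Ux_i}(B';U)$ does.
\end{enumerate}
\end{corollary}

We do not decide Wu's conjecture, nor Collari's questions. What Theorem~\ref{thm:main} leaves open is the following.

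\begin{question}
Does $\psi_N$ separate some pair of transverse links at distance $2N-2$ or more?
\end{question}

Here is the idea of the proof. By work of Khovanov \cite{Kho} and Rasmussen \cite{Ras}, all the groups $H_N(B)$ come from a single complex $M(B)$ carrying differentials $d_N$. In Section~\ref{sec:hh} we let the elementary symmetric functions $e_r$ act on $M(B)$. The invariant $\psi_N$ is then dual to the map $H_N(B)\to H_1(B)=\Q$ given by $e_k^{N-1}$ in Hochschild degree $k$. This is a chain map because the ideal $I=(e_{k+1},e_{k+2},\dots)$ acts as zero in degree $k$. In Section~\ref{sec:markov} we show that every Markov move respects the action, after a change of origin. However, a negative stabilisation shifts $k$, so the vanishing of $I$ is lost. In Section~\ref{sec:lift} we prove that it is enough to define the chain map modulo $I^2$, and we define it by a residue formula. This formula is regular when the depth is at most $2N-3$. Section~\ref{sec:proofs} assembles the proofs.

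The operators $e_r$ were suggested by the description of $M(B)$ through annular evaluation, due to Queffelec, Rose and Sartori \cite{QRS} and to Gorsky and Wedrich \cite{GW}. We construct them directly. Derivations of the polynomial ring, one of which is used in Section~\ref{sec:markov}, were made to act on link homology in \cite{KRW} and \cite{Wang}.

\section{Symmetric functions and Hochschild cohomology}\label{sec:hh}

\subsection{Soergel bimodules}
Let $R=R_n=\Q[x_1,\dots,x_n]$. On an $R$-bimodule we write $x_i$ for the left action and $x_i'$ for the right action. Let $s_i=(i\ \,i+1)$ and $\mathsf B_i=R\otimes_{R^{s_i}}R$. Tensor products of the $\mathsf B_i$ are \emph{Bott--Samelson bimodules}, and direct sums of their graded summands are \emph{Soergel bimodules}. We suppress the polynomial grading. By Soergel's classification \cite{Soe}, the indecomposable Soergel bimodules are indexed by the permutations $w\in S_n$, and the one indexed by $w$ is a summand of the Bott--Samelson bimodule of any reduced word for $w$.

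The \emph{unzip} $\mathsf B_i\to R$ is multiplication, and the \emph{zip} $R\to\mathsf B_i$ sends $1$ to $x_{i+1}'-x_i$. The Rouquier complex $F(B)$ of a braid word is the tensor product of the complexes
\[F(\sigma_i)=[\mathsf B_i\to R],\qquad F(\sigma_i^{-1})=[R\to\mathsf B_i],\]
with $R$ in homological degree $0$. Up to homotopy it depends only on the braid \cite{Rou}.

The Hochschild cohomology of a bimodule $X$ is
\[M(X)=H\Big(X\otimes\Ext(\theta_1,\dots,\theta_n),\ \sum_i(x_i-x_i')\theta_i\Big).\]
It is a module over $R\otimes\Ext(\theta_1,\dots,\theta_n)$. We denote by $M^k(X)$ the part of degree $k$ in the $\theta_i$; it is also the Hochschild homology group $\operatorname{Tor}^{R\otimes R}_{n-k}(X,R)$. Soergel bimodules are free on both sides, so there is a natural \emph{trace isomorphism} $M(X\otimes_RY)\simeq M(Y\otimes_RX)$.

\subsection{The operators}
Let $\Delta=\prod_{i<j}(x_i-x_j)^2$. After inverting $\Delta$, a Soergel bimodule $X$ becomes a sum of bimodules on each of which $x_i'=x_{w(i)}$ for some permutation $w$. Those with $w\neq1$ have no Hochschild cohomology. Hence
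\[M(X)[\Delta^{-1}]=M^0(X)[\Delta^{-1}]\otimes\Ext(\theta_1,\dots,\theta_n).\]
On this space define, for $f\in\Q[y]$ and $a\in M^0(X)[\Delta^{-1}]$,
\[d_f=\sum_if(x_i)\frac{\partial}{\partial\theta_i},\qquad E(t)\,(a\,\theta_{i_1}\cdots\theta_{i_k})=\prod_{j=1}^k(1+x_{i_j}t)\cdot a\,\theta_{i_1}\cdots\theta_{i_k}.\]
For an integer $j\geq0$ we abbreviate $d_{y^j}$ to $d_j$, and we write $E(t)=\sum_re_rt^r$, so that $e_0=1$. These operators commute with the maps induced by bimodule morphisms. They also commute with the trace isomorphism. Indeed, by naturality it suffices to check this when $X$ and $Y$ are copies of $R[\Delta^{-1}]$ twisted by $w$ and $w^{-1}$. In that case the trace isomorphism is, up to sign, a simultaneous permutation of the $x_i$ and the $\theta_i$, and our formulas are symmetric.

The following relations are immediate from the definitions:
\begin{gather}
e_re_s=e_se_r,\qquad d_id_j=-d_jd_i,\qquad d_je_r=e_rd_j+e_{r-1}d_{j+1}\quad(r\geq1),\label{eq:rel}\\
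E(t)\theta_i=(1+x_it)\theta_iE(t),\qquad d_f\theta_i+\theta_id_f=f(x_i).\label{eq:theta}
\end{gather}
Moreover, $e_r=0$ in degree $k$ if $r>k$.

To show that no denominators appear we need the standard partial trace computation. Let $X$ be a Soergel bimodule over $R_{n-1}$, and put
\[u=x_{n-1},\qquad v=x_n,\qquad\eta=\theta_n-\theta_{n-1}.\]
Then $M(X[v])=M(X)[v]\oplus\eta M(X)[v]$. Let $\pi\colon M(X[v])\to M(X)$ be the surjection given by $v\mapsto u$ and $\theta_n\mapsto\theta_{n-1}$.

\begin{lemma}\label{lem:trace}
Let $Y=X[v]\otimes_R\mathsf B_{n-1}$. The unzip identifies $M(Y)$ with
\[\ker\pi=(v-u)M(X)[v]\oplus\eta M(X)[v].\]
Under this identification the zip $M(X[v])\to M(Y)$ is multiplication by $v-u$.
\end{lemma}

\begin{proof}
Let $u'$ be the right action of $x_{n-1}$ on $X$, and put $z=x_n-x_n'$ on $Y$. Then $Y=X[v,z]/(z\kappa)$, where $\kappa=v-u'-z$, and $x_{n-1}$ acts on the right of $Y$ as $u'+z$. Let $C=X[v]\otimes\Ext(\theta_1,\dots,\theta_{n-1})$, with the differential $D$ which computes $M(X)[v]$. The complex computing $M(Y)$ has differential $D+z\eta$. It is the direct sum of the subcomplexes
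\[C\oplus z\eta C\qquad\text{and}\qquad\kappa C\oplus\eta C.\]
The first is acyclic, and on the second the differential is $D$. The unzip sets $z=0$, the zip is multiplication by $\kappa$, and $u'=u$ on $M(X)$. The statement follows.
\end{proof}

\begin{proposition}\label{prop:integral}
Let $X$ be a Soergel bimodule. Then $M(X)$ is torsion-free over $R$, and it is preserved by all the $d_j$ and $e_r$. For $N\geq1$, the homology of $(M(X),d_N)$ is concentrated in degree $k=0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. The assertions pass to sums and summands. They also pass through the trace isomorphism; for the first one, note that this isomorphism is $R^{S_n}$-linear and that every non-zero polynomial divides a non-zero symmetric one. Every permutation has a reduced word in which $s_{n-1}$ occurs at most once. It is therefore enough to treat $X[v]$ and $Y=X[v]\otimes_R\mathsf B_{n-1}$, with $X$ a Soergel bimodule over $R_{n-1}$.

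For $X[v]$ the first two assertions follow from \eqref{eq:theta} and the inductive hypothesis, and the $d_N$-homology is that of $X$ tensored with $\Q[v]/(v^N)$. By \eqref{eq:theta} again, $\pi$ commutes with the $d_j$ and the $e_r$. So $M(Y)=\ker\pi$ is torsion-free and preserved by them. The last assertion for $Y$ follows from the long exact sequence of $0\to M(Y)\to M(X[v])\to M(X)\to0$.
\end{proof}

\subsection{The $\mathfrak{sl}_N$-homology and Wu's invariant}
Let $M(B)$ be the complex obtained by applying $M$ to each term of $F(B)$, and let $\partial$ be its differential. The operators $d_j$ and $e_r$ commute with $\partial$. Throughout, $\partial\pm d$ denotes a total differential, the sign being the parity of the homological degree.

\begin{proposition}[Khovanov \cite{Kho}, Rasmussen {\cite[Section 5]{Ras}}]\label{prop:KR}
For $N\geq1$, the homology of $(M(B),\partial\pm d_N)$ is the Khovanov--Rozansky homology $H_N(B)$, with the conventions of \cite{Wu}.
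\end{proposition}

\begin{proof}
We recall the argument, in order to identify the differential. The matrix factorisation of a resolution of $B$ has differential $d_++d_-$. Here $d_+$ makes it a free resolution over $R\otimes R$ of the corresponding Bott--Samelson bimodule $X$, and $d_-$ is a null-homotopy of $\sum_i(x_i^{N+1}-x_i'^{\,N+1})$. The edge maps of the cube lift the zip and the unzip, up to sign. After closing the braid, the $d_+$-homology is $M(X)$.

Negative $\operatorname{Ext}$ groups vanish. Hence the map induced by $d_-$ on $M(X)$ does not depend on the resolution or on the null-homotopy, and it is natural in $X$. It can thus be computed after inverting $\Delta$, from the case $X=R$. There it is exterior multiplication by $(N+1)\sum_ix_i^Ndx_i$ on Hochschild homology, which is $(N+1)d_N$ up to sign. By Proposition~\ref{prop:integral} its homology lies in a single degree. So this homology is naturally that of the closed factorisation, and the complex formed by these groups is quasi-isomorphic to $(M(B),\partial\pm d_N)$.
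\end{proof}

The oriented resolution contributes the summand $M^0(R)=R$ to $M(B)$. Define
\[\varepsilon\colon M(B)\longrightarrow\Q\]
to be evaluation at the origin on this summand, and zero on all the others. Since $M^0(\mathsf B_i)$ is generated by the image of the zip, the unzip sends it into $(x_{i+1}-x_i)R$. Hence $\varepsilon\partial=0$. Clearly $\varepsilon d_N=0$ for $N\geq1$, and we obtain functionals $\varepsilon_N\colon H_N(B)\to\Q$.

The complexes of $B$ and $\overline B$ are dual to each other. Indeed, the state space of a web has a perfect pairing for which the zip and the unzip are adjoint; see \cite{MSV} and \cite[Section 2]{Wang}. On the oriented resolution, whose state space is $R/(x_1^N,\dots,x_n^N)$, the pairing is a non-zero multiple of the coefficient of $(x_1\cdots x_n)^{N-1}$ in the product. Wu's class is represented by $(x_1\cdots x_n)^{N-1}$. Therefore, up to a non-zero scalar,
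\begin{equation}\label{eq:psi}
\psi_N(B)=\varepsilon_N\in H_N(B)^*=H_N(\overline B).
\end{equation}
For $N=1$ the factorisation of a thick edge has a unit entry, so it is contractible. Thus $\varepsilon_1\colon H_1(B)\to\Q$ is an isomorphism.

\begin{lemma}\label{lem:Phi}
For $N\geq N'\geq1$, the map given by $e_k^{N-N'}$ on $M^k(B)$ induces a map $\Phi\colon H_N(B)\to H_{N'}(B)$ with $\varepsilon_N=\varepsilon_{N'}\Phi$. In particular, $\psi_N(B)\neq0$ if and only if $N\leq\nu(B)$.
\end{lemma}

\begin{proof}
As $e_k$ vanishes on $M^{k-1}(B)$, relation \eqref{eq:rel} gives $d_je_k=e_{k-1}d_{j+1}$ on $M^k(B)$. Hence $d_{N'}e_k^{N-N'}=e_{k-1}^{N-N'}d_N$. In degree $0$ the map is the identity.
\end{proof}

\section{The behaviour under Markov moves}\label{sec:markov}

\subsection{Modules of level $m$}

\begin{definition}
A \emph{module} is a graded $\Q$-vector space $M=\bigoplus_{k\in\mathbb Z}M^k$, bounded below, with operators $e_r$ ($r\geq1$) of degree $0$ and $d_j$ ($j\geq0$) of degree $-1$ which satisfy \eqref{eq:rel}, where $e_0=1$. For $m\geq0$, it has \emph{level $m$} if $M^k=0$ for $k<0$ and $e_r=0$ on $M^k$ for $r>k+m$.
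\end{definition}

For a complex of modules $M$ we set
\[\HH_N(M)=H\big(M[x],\ \partial\pm d_{(x+y)^N}\big),\qquad\GG(M)=H(M,\ \partial\pm d_1),\]
where $d_{(x+y)^N}=\sum_j\binom Njx^{N-j}d_j$. Total complexes are formed with direct sums. The filtration by $k$ is exhaustive and bounded below, so both functors send quasi-isomorphisms to isomorphisms.

Suppose that $M$ has level $0$. By the computation in Lemma~\ref{lem:Phi}, the formula
\[g(x)\mu\longmapsto g(0)\,e_k^{N-1}\mu,\qquad\mu\in M^k,\]
induces a map $\Phi\colon\HH_N(M)\to\GG(M)$.

\subsection{The reduced complex of a braid}
Each edge $p$ of the closed braid diagram has a variable $x_p$, which acts on $F(B)$ by bimodule endomorphisms. Choose edges $p_1,\dots,p_\ell$, one on each component of the link. Let $\widehat M(B)$ be the Koszul complex of the endomorphisms $x-x_{p_1},\dots,x-x_{p_\ell}$ of $M(B)[x]$, where the Koszul degree is added to the homological degree.

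We move the origin to $x$. That is, we let $\tilde d_j$ and $\tilde e_r$ be the operators on $\widehat M(B)$ obtained by replacing each $x_i$ with $x_i-x$ in the definitions of $d_j$ and $e_r$. In each degree they are $\Q[x]$-linear combinations of the original operators. They make $\widehat M(B)$ a complex of modules of level $0$.

The derivation $\nabla=\sum_i\partial/\partial x_i$ acts on Bott--Samelson bimodules by the Leibniz rule. It commutes with $x_i-x_i'$, with the zip and with the unzip, so it acts on $M(B)$. Extend it to $\widehat M(B)$ by $\nabla x=1$. It is locally nilpotent, satisfies $[\nabla,x]=1$, and commutes with the differential, the $\tilde d_j$ and the $\tilde e_r$. It follows that
\[\Mred(B)=\ker\nabla\subset\widehat M(B)\]
is a bounded complex of modules of level $0$, with operators $\tilde d_j$ and $\tilde e_r$, and that $\widehat M(B)=\Mred(B)[x]$.

We have $d_N=\tilde d_{(x+y)^N}$, and modulo $x$ the new operators agree with the old ones. So the inclusion $M(B)\subset\widehat M(B)$ and its reduction modulo $x$ induce maps
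\[\iota_N\colon H_N(B)\to\HH_N(\Mred(B)),\qquad\iota\colon H_1(B)\to\GG(\Mred(B)),\]
which satisfy
\begin{equation}\label{eq:iota}
\Phi\,\iota_N=\iota\,\Phi.
\end{equation}
The map $\iota$ is injective. Indeed, $\varepsilon$ vanishes on multiples of the $x_p$, so it extends by zero to a chain map from $(\widehat M(B)/x,\ \partial\pm d_1)$ to $\Q$.

\begin{lemma}\label{lem:base}
The complexes $\Mred(B)$ given by two choices of the edges $p_i$ are isomorphic, compatibly with $\iota_N$ and $\iota$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be consecutive edges of a strand, separated by a crossing. Then $x_p-x_q=\partial h+h\partial$, where $h$ is, up to sign, the zip or unzip going against the differential at that crossing. The map $h$ commutes with $\nabla$, with the edge variables, and with the $d_j$ and $e_r$. The unitriangular matrix with off-diagonal entry $\pm h$ is an isomorphism between the cones of $x-x_p$ and $x-x_q$. It respects all these operators and is the identity on $M(B)[x]$.
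\end{proof}

\subsection{The moves}
Write $M\langle j\rangle$ for the module with $M\langle j\rangle^k=M^{k+j}$.

\begin{proposition}\label{prop:markov}
Let $B'$ be obtained from $B$ by a Markov move, and let $sl(B')=sl(B)-2j$. There are isomorphisms $\Theta_N\colon H_N(B)\to H_N(B')$ for $N\geq1$, and a zigzag of quasi-isomorphisms of bounded complexes of modules between $\Mred(B)$ and $\Mred(B')\langle j\rangle$, with the following properties.
\begin{enumerate}[(a)]
\item The maps induced by the zigzag on $\HH_N$ and on $\GG$ correspond to $\Theta_N$ and $\Theta_1$ under $\iota_N$ and $\iota$.
\item In each term of the zigzag, $e_r$ vanishes in degree $k$ for $r>k+\max(j,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each move we give a quasi-isomorphism between $M(B)$ and $M(B')$ which commutes with the $d_j$. This defines $\Theta_N$. It will also commute with $\nabla$ and with the variables $x_{p_i}$, where by Lemma~\ref{lem:base} the $p_i$ may be placed as we like. If it commutes with the $e_r$ as well, then it extends to $\widehat M$ and restricts to $\Mred$, and (a) and (b) are clear.

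\emph{Braid relations.} Place the $p_i$ at the ends of the braid and use the homotopy equivalences of Rouquier complexes. These are defined over the subring generated by the differences $x_i-x_{i+1}$, so they commute with $\nabla$. Being bimodule maps, they commute with the other operators.

\emph{Conjugation.} Use the trace isomorphism. By naturality it commutes with the edge variables and with the translations $x_i\mapsto x_i+c$, hence with $\nabla$. We saw that it commutes with the $d_j$ and $e_r$.

\emph{Positive stabilisation.} Let $B'=B\sigma_{n-1}$, with the $p_i$ on edges of $B$. By Lemma~\ref{lem:trace}, $M(B')$ is the cone of the inclusion $\ker\pi\to M(F(B)[v])$. So $\pi$ gives a quasi-isomorphism $M(B')\to M(B)$, and it commutes with all the operators.

\emph{Negative stabilisation.} Let $B'=B\sigma_{n-1}^{-1}$. Place the $p_i$ on edges of $B$, with $x_{p_1}=u$. By Lemma~\ref{lem:trace}, $M(B')$ is, up to a homological shift, the cone of the injective map
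\[v-u\colon M(F(B)[v])\longrightarrow\ker\pi.\]
Each element of the cokernel is uniquely of the form $[\eta a]$ with $a\in M(B)$. By \eqref{eq:theta},
\[d_f(\eta a)=(f(v)-f(u))a-\eta\,d_fa,\]
and the first term vanishes in the cokernel. Hence $[\eta a]\mapsto(-1)^ka$, for $a\in M^k(B)$, defines a quasi-isomorphism
\[\varphi\colon M(B')\langle1\rangle\longrightarrow M(B)\]
which commutes with the $d_j$, with $\nabla$ and with the $x_{p_i}$. Here and below we disregard overall homological shifts.

The map $\varphi$ does not commute with the $e_r$. For either braid, let $\widehat M_1$ be the Koszul complex of $u-x_{p_2},\dots,u-x_{p_\ell}$ on $M$, with $x$ acting as $u$. Setting $x=u$ and killing the first Koszul generator gives a quasi-isomorphism $\widehat M\to\widehat M_1$ which commutes with $x$, $\nabla$, the $\tilde d_j$ and the $\tilde e_r$. On $\widehat M_1$, the operator $\tilde E(t)=\sum_r\tilde e_rt^r$ is defined using the variables $x_i-u$. So \eqref{eq:theta} gives
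\[\tilde E(t)(\eta a)=\eta\,\tilde E(t)a+(v-u)\,t\,\theta_n\tilde E(t)a,\]
and the last term vanishes in the cokernel. Thus $\varphi$ induces a quasi-isomorphism between the two complexes $\widehat M_1$ which does commute with the $\tilde e_r$. Taking kernels of $\nabla$ in
\[\widehat M(B)\longrightarrow\widehat M_1(B)\longleftarrow\widehat M_1(B')\langle1\rangle\longleftarrow\widehat M(B')\langle1\rangle\]
gives the zigzag. Its arrows are still quasi-isomorphisms, because each of the four complexes is $(\ker\nabla)[x]$. Property (a) follows by restricting to Koszul degree zero, and (b) holds by construction.
\end{proof}

For a sequence of Markov moves we let $\Theta_N$ be the composite of these isomorphisms. Its dual is the isomorphism in Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:zigzag}
Suppose that $sl(B)=sl(B')$ and that $B$, $B'$ are related by a sequence of depth at most $m$. Then $\Mred(B)$ and $\Mred(B')$ are joined by a zigzag of quasi-isomorphisms of bounded complexes of modules of level $m$, which satisfies (a).
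\end{corollary}

\begin{proof}
To a braid $B''$ of the sequence with $sl(B'')=sl(B)-2j$ assign the complex $\Mred(B'')\langle j\rangle$, and concatenate the zigzags. Since $j\leq m$, in every term $e_r$ vanishes in degree $k$ for $r>k+m$. The part of negative degree of a module is a submodule. Dividing by it is an exact functor, which leaves the two ends unchanged.
\end{proof}

\section{A first-order extension of $\Phi$}\label{sec:lift}

The map $\Phi$ is not defined on modules of positive level. The purpose of this section, which is purely algebraic, is to prove that it is nevertheless preserved by zigzags of small level.

\begin{theorem}\label{thm:alg}
Let $N\geq2$ and $0\leq m\leq2N-3$. Let $M$ and $M'$ be bounded complexes of modules of level $0$, joined by a zigzag of quasi-isomorphisms of bounded complexes of modules of level $m$. Then the induced isomorphisms $\HH_N(M)\simeq\HH_N(M')$ and $\GG(M)\simeq\GG(M')$ commute with $\Phi$.
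\end{theorem}

Fix $N$ and $m$ as in the statement. For $k\geq0$ put
\[\Lambda_k=\Q[e_1,\dots,e_{k+m}],\qquad I_k=(e_{k+1},\dots,e_{k+m}).\]
If $M$ has level $m$ then $M^k$ is a $\Lambda_k$-module, and $M$ has level $0$ exactly when $I_kM^k=0$ for all $k$. For $k\geq1$ define a ring homomorphism
\[\rho\colon\Lambda_k\to\Lambda_{k-1}[y],\qquad\rho(e_r)=e_r+ye_{r-1},\]
where $e_{k+m}=0$ in $\Lambda_{k-1}$. It sends $I_k$ into $I_{k-1}[y]$. The last relation in \eqref{eq:rel} says that
\begin{equation}\label{eq:comm}
d_j(a\mu)=\sum_ia_i\,d_{j+i}\mu\qquad\text{for }\mu\in M^k,\ a\in\Lambda_k,\ \rho(a)=\sum_ia_iy^i.
\end{equation}

\subsection{The residue formula}
Consider the Laurent polynomial
\[E_k=\sum_{r=0}^{k+m}e_rx^{k-r}=P_k+\delta_k,\qquad P_k=x^k+e_1x^{k-1}+\dots+e_k,\qquad\delta_k=\sum_{j=1}^me_{k+j}x^{-j}.\]
Directly from the definition of $\rho$ we get
\begin{equation}\label{eq:rhoE}
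\rho(E_k)=(x+y)E_{k-1}.
\end{equation}
Write $\CT$ for the constant term of a Laurent series in $x$, and let
\[\mathcal D=\prod_{i=N}^{2N-2}\Big(1-\frac xi\,\frac{d}{dx}\Big).\]
This is a differential operator of order $N-1$. It multiplies each power of $x$ by a scalar, fixes $1$, and kills $x^N,\dots,x^{2N-2}$. For $g\in\Q[x]$ define
\begin{equation}\label{eq:L}
L_k(g)=e_k^{N-1}g(0)+\frac{N-1}{e_k}\,\CT\left[\delta_k\,\frac{\mathcal D(P_k^Ng)}{P_k}\right].
\end{equation}

\begin{lemma}\label{lem:regular}
The element $L_k(g)$ lies in $\Lambda_k$, and $L_k(g)\equiv e_k^{N-1}g(0)$ modulo $I_k$.
\end{lemma}

\begin{proof}
Since $\mathcal D$ has order $N-1$, the quotient $G=\mathcal D(P_k^Ng)/P_k$ is a polynomial in $x,e_1,\dots,e_k$. For $k=0$ there is nothing more to prove. For $k\geq1$, reduce modulo $e_k$. Then $P_k=xP$, where $P(0)=e_{k-1}$ is not a zero divisor. Now $P_k^Ng$ is divisible by $x^N$, so $xPG=\mathcal D(P_k^Ng)$ is divisible by $x^{2N-1}$. Hence $G$ is divisible by $x^{2N-2}$.

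In other words, the coefficients of $x,\dots,x^{2N-3}$ in $G$ are multiples of $e_k$. As $m\leq2N-3$, no other coefficient occurs in $\CT[\delta_kG]$.
\end{proof}

\begin{lemma}\label{lem:mult}
Extend $L_{k-1}$ linearly over $\Q[y]$. For $k\geq1$ and $g\in\Q[x]$,
\[y\,\rho(L_k(g))\equiv L_{k-1}\big((x+y)^Ng\big)\pmod{I_{k-1}^2[y]}.\]
\end{lemma}

\begin{proof}
Let $S_k=(\Lambda_k/I_k^2)[e_k^{-1}]$. In $S_k((x))$ there is a unique factorisation
\[E_k=A_k\,(1+q_k),\]
where $A_k$ is an invertible power series and $q_k$ is a polynomial in $x^{-1}$, without constant term and with coefficients in $I_kS_k$. For existence, write $\delta_k/P_k=q_k+q_k^+$, with $q_k$ the principal part and $q_k^+$ a power series, and take $A_k=P_k(1+q_k^+)$. For uniqueness, if $A(1+q)=A'(1+q')$ then $1+q'-q=A/A'$ is a power series, so $q=q'$.

We claim that, in $S_k$,
\begin{equation}\label{eq:LA}
L_k(g)=\frac1{A_k(0)}\,\CT\Big[\big(1+(N-1)q_k\big)\,\mathcal D(A_k^Ng)\Big].
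\end{equation}
Indeed, the summand $1$ contributes
\[A_k(0)^{N-1}g(0)=e_k^{N-1}g(0)\big(1+(N-1)q_k^+(0)\big)=e_k^{N-1}g(0)+\frac{N-1}{e_k}\CT\big[q_k^+\,\mathcal D(P_k^Ng)\big].\]
In the contribution of $(N-1)q_k$ we may replace $A_k$ with $P_k$, because $I_k^2=0$. Adding the two gives \eqref{eq:L}.

The element $\rho(e_k)=e_k+ye_{k-1}$ is invertible in $S_{k-1}[y^{\pm1}]$, since $e_k^2=0$ there. So $\rho$ extends to a map $S_k\to S_{k-1}[y^{\pm1}]$. Over this ring $x+y$ is an invertible power series, and the uniqueness argument still applies. By \eqref{eq:rhoE},
\[\rho(A_k)=(x+y)A_{k-1},\qquad\rho(q_k)=q_{k-1}.\]
In particular $\rho(A_k(0))=yA_{k-1}(0)$. Applying $\rho$ to \eqref{eq:LA} proves the identity in $S_{k-1}[y^{\pm1}]$. Finally, $(\Lambda_{k-1}/I_{k-1}^2)[y]$ is free over $\Q[e_1,\dots,e_{k-1},y]$, so it embeds in this localisation.
\end{proof}

\begin{example}
For $N=2$, $m=1$ and $g=\sum_ig_ix^i$ we have $L_0(g)=g_0+\frac12e_1g_1$ and $L_1(g)=e_1g_0+\frac12e_2g_1$. For $N=3$ and $m=3$ we have $L_0(g)=g_0+e_1g_1+\frac13e_2g_2$ and $L_1(1)=e_1^2+e_2$. Both $y\rho(L_1(1))$ and $L_0((x+y)^3)$ are congruent to $y^3+3e_1y^2+e_2y$.
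\end{example}

\subsection{Coefficient systems}
Let
\[K_k=\Lambda_k\otimes\Ext(\xi_{k+1},\dots,\xi_{k+m}),\qquad\partial\xi_r=e_r,\]
be the Koszul resolution of $\Lambda_k/I_k$. Extend $\rho$ to a map of differential graded algebras $K_k\to K_{k-1}[y]$ by $\rho(\xi_r)=\xi_r+y\xi_{r-1}$, where $\xi_{k+m}=0$ in $K_{k-1}$. Let $J_k\subset K_k$ be the ideal generated by
\[e_re_s\qquad\text{and}\qquad e_r\xi_s+e_s\xi_r,\qquad k<r,s\leq k+m.\]
It is stable under $\partial$, and $\rho(J_k)\subset J_{k-1}[y]$.

\begin{lemma}\label{lem:acyclic}
The complex $J_k$ is acyclic.
\end{lemma}

\begin{proof}
Give weight $1$ to $e_r$ and $\xi_r$ for $r>k$, and weight $0$ to $e_1,\dots,e_k$. Let $h$ be the odd derivation of $K_k$ which sends $e_r$ to $\xi_r$ for $r>k$ and kills the other generators. Then $\partial h+h\partial$ is multiplication by the weight. We have $h(e_re_s)=e_r\xi_s+e_s\xi_r$ and $h(e_r\xi_s+e_s\xi_r)=0$, so $h$ preserves $J_k$. Since $J_k$ is homogeneous and lies in positive weights, it is contractible over $\Q$.
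\end{proof}

We now have five sequences of differential graded algebras, each equipped with maps $\rho$: the sequence $K$, and the four in the chain
\begin{equation}\label{eq:chain}
\Lambda\longrightarrow\Lambda/I^2\longrightarrow K/J\longrightarrow\Lambda/I.
\end{equation}
Let $W$ be any of them, and let $M$ be a complex of modules of level $m$. On $\bigoplus_kW_k\otimes_{\Lambda_k}M^k$ define
\[d_1(a\otimes\mu)=\sum_ia_i\otimes d_{1+i}\mu,\qquad\rho(a)=\sum_ia_iy^i.\]
By \eqref{eq:comm} this is well defined, and it commutes with $\partial$. Applying $\rho$ twice, with variables $y$ and $y'$, sends $e_r$ to $e_r+(y+y')e_{r-1}+yy'e_{r-2}$, and similarly for $\xi_r$. The result is symmetric in $y$ and $y'$, while the $d_j$ anticommute, so $d_1^2=0$.

Denote by $\GG(W;M)$ the homology with respect to $\partial\pm d_1$. It is functorial in both variables, and $\GG(\Lambda;M)=\GG(M)$. As before, a map which is a quasi-isomorphism for each $k$ induces an isomorphism. By \eqref{eq:comm} and Lemmas~\ref{lem:regular} and~\ref{lem:mult}, the formula $g(x)\mu\mapsto L_k(g)\otimes\mu$ is a chain map. It induces a map
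\begin{equation}\label{eq:Lmap}
L\colon\HH_N(M)\longrightarrow\GG(\Lambda/I^2;M),
\end{equation}
which is natural for complexes of level $m$.

If $M$ has level $0$, then $\GG(\Lambda/I^2;M)=\GG(\Lambda/I;M)=\GG(M)$ and $L=\Phi$. In this case \eqref{eq:chain} shows also that
\begin{equation}\label{eq:inj}
\GG(M)\longrightarrow\GG(K/J;M)\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{lem:proj}
Every module of level $m$ is a quotient of a module $Q$ which is projective among modules of level $m$, and such that each $Q^k$ is free over $\Lambda_k$.
\end{lemma}

\begin{proof}
For $l\geq0$ put $Q_l^k=\Lambda_k\otimes\Ext^{l-k}(\Q[y])$, where $0\leq k\leq l$. Let $e_r$ act on the first factor, and set
\[d_j(a\otimes\alpha)=\sum_ia_i\otimes(y^{j+i}\wedge\alpha),\qquad\rho(a)=\sum_ia_iy^i.\]
By the symmetry noted above, $Q_l$ is a module of level $m$. It is generated by $1\in Q_l^l$. If $M$ has level $m$ and $\mu\in M^l$, then $a\otimes y^{j_1}\wedge\dots\wedge y^{j_s}\mapsto a\,d_{j_1}\cdots d_{j_s}\mu$ is a morphism, by \eqref{eq:comm}. So $\operatorname{Hom}(Q_l,M)=M^l$, and we may take for $Q$ a direct sum of copies of the $Q_l$.
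\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose a quasi-isomorphism $f\colon Q\to M$, where $Q$ is a bounded above complex of modules as in Lemma~\ref{lem:proj}. Transporting $f$ along the zigzag, and lifting up to homotopy through the backward arrows, we get a quasi-isomorphism $f'\colon Q\to M'$. The isomorphisms in the statement are $f'_*f_*^{-1}$.

We claim that
\begin{equation}\label{eq:iso}
f_*\colon\GG(K/J;Q)\longrightarrow\GG(K/J;M)\quad\text{is an isomorphism.}
\end{equation}
With tensor products taken over $\Lambda_k$, consider
\[K_k\otimes Q^k\longrightarrow(K_k/J_k)\otimes Q^k\longrightarrow(K_k/J_k)\otimes M^k=K_k\otimes M^k.\]
The equality holds because $J_k\subset I_kK_k$ and $I_kM^k=0$. The first arrow is a quasi-isomorphism by Lemma~\ref{lem:acyclic}, since $Q^k$ is a bounded above complex of free modules. The composite is a quasi-isomorphism since $K_k$ is a bounded complex of free modules. So the second arrow is one too, which proves \eqref{eq:iso}.

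Now let $z\in\HH_N(Q)$. By naturality of \eqref{eq:Lmap}, the class $L(z)\in\GG(\Lambda/I^2;Q)$ satisfies
\[f_*L(z)=\Phi(f_*z),\qquad f'_*L(z)=\Phi(f'_*z).\]
Let $b\in\GG(Q)$ be the class with $f_*b=\Phi(f_*z)$. Then $b$ and $L(z)$ have the same image in $\GG(K/J;M)$. By \eqref{eq:iso} they have the same image in $\GG(K/J;Q)$, and therefore in $\GG(K/J;M')$. Applying \eqref{eq:inj} to $M'$, we conclude that $f'_*b=\Phi(f'_*z)$. This is the required equality.
\end{proof}

\begin{remark}
The bound on $m$ was used only in Lemma~\ref{lem:regular}. For $m\geq2N-2$, formula \eqref{eq:L} has a simple pole along $e_k=0$, as one sees by taking $g=x^{N-1}$. Characteristic zero was used for $\mathcal D$, for Lemma~\ref{lem:acyclic}, and for the splitting $\widehat M=\Mred[x]$.
\end{remark}

\section{Consequences for the transverse invariants}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
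Corollary~\ref{cor:zigzag} gives a zigzag of level $2N-3$ between $\Mred(B)$ and $\Mred(B')$. Denote by $Z$ the isomorphisms it induces on $\HH_N$ and on $\GG$. Using property (a) of Proposition~\ref{prop:markov}, equation \eqref{eq:iota} and Theorem~\ref{thm:alg}, we have on $H_N(B)$
\[\iota\,\Phi\,\Theta_N=\Phi\,\iota_N\,\Theta_N=\Phi\,Z\,\iota_N=Z\,\Phi\,\iota_N=Z\,\iota\,\Phi=\iota\,\Theta_1\,\Phi.\]
Since $\iota$ is injective, $\Phi\,\Theta_N=\Theta_1\Phi$. The functionals $\varepsilon_1$ identify $H_1(B)$ and $H_1(B')$ with $\Q$, so $\varepsilon_1\Theta_1=\lambda\varepsilon_1$ for some $\lambda\neq0$. By Lemma~\ref{lem:Phi},
\[\varepsilon_N\Theta_N=\varepsilon_1\Phi\,\Theta_N=\lambda\,\varepsilon_1\Phi=\lambda\,\varepsilon_N.\]
In view of \eqref{eq:psi}, this is the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nu}]
If $\psi_N$ separates $B$ from $B'$, then $m\geq2N-2$ by Theorem~\ref{thm:main}. By Lemma~\ref{lem:Phi}, this applies to every $N$ with $\nu(B')<N\leq\nu(B)$.
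\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:destab}]
Suppose that an $m$-fold stabilisation of $T$ is an $(m+1)$-fold stabilisation of $T''$. Let $T'$ be obtained from $T''$ by the first of these $m+1$ stabilisations. Then $T$ and $T'$ are at distance at most $m$. As $T'$ is stabilised, $\psi_N(T')=0$ by \cite[Section 4]{Wu}. Theorem~\ref{thm:main} gives $\psi_N(T)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:beta}]
Collari proves that, for a triple root, $[\beta_{\omega,x_1}(\overline B)]=0$ if and only if $\psi_3(B)=0$ over $\mathbb F$ \cite[Proposition 3]{Col}. He also proves that $c_{\omega,Ux_i}(B;U)=0$ if and only if $\psi_3(B)\neq0$ over $\mathbb F$ \cite[Section 5.2]{Col}. The vanishing of $\psi_3$ is not affected by extending scalars from $\Q$ to $\mathbb F$. Both assertions now follow from Theorem~\ref{thm:main} with $N=3$.
\end{proof}

\end{document}
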